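# Instability of Stationary and Band States in Globally Coupled Tent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the unstable modes of the collective states of globally coupled tent maps in the limit of large system size. For all effective slopes outside a set of Hausdorff dimension zero, and for every coupling $0<|\epsilon|\le 1/2$, the eigenvalues of the stationary state satisfy
$$\sum_\lambda(\log|\lambda|-\delta)^+=\tfrac12\log(1+\epsilon^2/\delta)+O(1),$$
uniformly in $\epsilon$ and $\delta>0$. A similar law holds for the periodic states created by band splitting. Each of these states has infinitely many unstable modes and is also unstable under the full nonlinear dynamics.

## 1. Introduction

Chaotic elements that interact through their average can move collectively even when no two of them are synchronized. Globally coupled maps, introduced by Kaneko [1], are the simplest models of this effect. We consider
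$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\epsilon h_n,\qquad h_n=\frac1N\sum_{i=1}^N f(x_n(i)),\qquad f(x)=1-a|x|.$$
In the limit $N\to\infty$ the density of the elements obeys the nonlinear Frobenius-Perron equation (NFPE) [2,3]. We write $s=a(1-\epsilon)$ for the effective slope and $\kappa=a\epsilon$. Throughout,
$$1<s<2,\qquad 0<|\epsilon|\le\tfrac12 .$$
This includes all parameters with $a\le2$, $\epsilon>0$ and $s>1$.

Morita [4] expanded the NFPE in the jumps of the density and computed the stability of the stationary state from the first 50 jumps. He reported a stable regime that ends either in a Hopf bifurcation or in band splitting, and he expected the resulting period-two states to be marginally stable. Just [5] constructed continuous families of band states whose periods are powers of two. He also derived the characteristic equation of the stationary state and proved linear stability at weak coupling when the critical orbit lands on the fixed point. He suggested that the band states are stable at weak coupling, but left open whether stability holds on a large set of parameters. Keller [6] proved that the law of large numbers survives weak coupling for special mixing tent maps.

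In the other direction, Ershov and Potapov [7], Chawanya and Morita [8], and Nakagawa and Komatsu [9] gave heuristic and numerical evidence for collective motion at arbitrarily weak coupling. Baladi, Marmi and Sauzin [10] proved that the susceptibility function of a generic piecewise expanding unimodal map has a natural boundary. That property alone does not give roots of the characteristic equation.

In this paper we count those roots. The following statements hold for all $s$ outside one set of Hausdorff dimension zero, simultaneously for all $\epsilon$.

* The stationary state obeys the law in the abstract. For $\delta$ below a constant times $\epsilon^2$, the number of modes with growth rate above $\delta$ is comparable to $1/\delta$. Their frequencies are uniformly distributed.
* A band state of period $P$, with any positive band masses, obeys the same law with leading term $\frac P2\log(1/\delta)$.
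* All these states are Lyapunov unstable under the NFPE.

This answers Just's question negatively and disproves the expected marginal stability of the period-two states.

Value distribution theorems are known for power series with independent random coefficients [11]. Here the coefficients are deterministic, and we must control much more than almost every slope. We show that a shortage of unstable modes makes the critical orbit predictable, and that very few slopes have predictable orbits. The link between logarithmic integrals and linear prediction is due to Szegő [12]. Our main step is to choose the predictor from a family of arbitrarily small entropy.

We write $\langle F\rangle_\delta$ for the mean of $F$ over the circle $|z|=e^{-\delta}$. The letters $C,c$ denote positive constants that may change from line to line.

## 2. Nonlinear Frobenius-Perron equation

The NFPE is
$$\rho_{n+1}(x)=\int\delta\big(x-H_n+s|y|\big)\rho_n(y)\,dy,\qquad H_n=1-\epsilon+\epsilon h_n=1-\kappa\int|x|\rho_n\,dx. \tag{1}$$
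We first recall the jump expansion of its stationary state [4,5,13].

Let $T(y)=1-s|y|$, $c_0=1$ and $c_{j+1}=T(c_j)$, so that $c_j\in[1-s,1]$. Let $\sigma_j$ be the sign of $c_j$, with $\sigma_j=1$ if $c_j=0$. Put $\eta_0=1$ and $\eta_{j+1}=-\sigma_j\eta_j$. Induction gives $\eta_ns^{-n}c_n=\sum_{j\le n}\eta_js^{-j}$. Since $c_n$ is bounded,
$$\sum_{j\ge0}\eta_js^{-j}=0,\qquad c_n=-\eta_n\sum_{k\ge1}\eta_{n+k}s^{-k}. \tag{2}$$
In particular, the slopes for which some $c_n$ vanishes are algebraic numbers, so they form a countable set.

Let $\theta$ be the unit step function. The transfer operator of $T$ sends $\theta(c_j-y)$ to
$$s^{-1}\big[(1+\sigma_j)\theta(1-y)-\sigma_j\theta(c_{j+1}-y)\big].$$
By (2), the function $\sum_j\eta_js^{-j}\theta(c_j-y)$ is therefore invariant and supported in $[1-s,1]$. Its left limit at $1$ is either $1$ or a convergent geometric series starting with $1$, so it is positive.

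An expanding map with one turning point has exactly one invariant probability density $\varrho_s$ [14]. The positive and negative parts of an invariant integrable function are invariant, so our function is a positive multiple of $\varrho_s$. Thus
$$\varrho_s(y)=\sum_jb_j\theta(c_j-y),\qquad b_j=\frac{\eta_js^{-j}}{Z},\qquad Z=\sum_j\eta_js^{-j}c_j=-\sum_jj\eta_js^{-j}>0 . \tag{3}$$
Note that $\sum b_j=0$ and $\sum b_jc_j=1$. The stationary state of (1) is $H^{-1}\varrho_s(x/H)$, where $H=(1+\kappa m_s)^{-1}>0$ and $m_s=\int|y|\varrho_s\,dy$.

Morita's linearization is block triangular. The block for the jump heights does not involve the coupling and has no eigenvalue outside the unit circle [5]. The other block, $D_2$, acts on the displacements of the jumps. Let $\xi_j$ be $b_j$ times the displacement of the $j$th jump. Without truncation, $D_2$ is the operator on $\ell^1$ given by
$$(D_2\xi)_j=\xi_{j-1}-\kappa b_j\sum_i|c_i|\xi_i,\qquad \xi_{-1}=0 .$$
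This is a rank-one perturbation of the shift. We call its eigenvalues with $|\lambda|>1$ *unstable*. Counted with algebraic multiplicity, they are the reciprocals of the zeros in $|z|<1$ of the perturbation determinant [15, Ch. IV]
$$\chi(z)=1+\kappa\Phi_s(z),\qquad \Phi_s(z)=\sum_{n\ge0}\psi_nz^{n+1},\qquad \psi_n=\sum_jb_j|c_{j+n}| .$$
The equation $\chi=0$ is the characteristic equation of [5]. Using $s|c_j|=1-c_{j+1}$ and $\sum b_j=0$, we obtain $s\Phi_s=1-W_s$ and
$$\chi(z)=\frac{1-\epsilon W_s(z)}{1-\epsilon},\qquad W_s(z)=\sum_{n\ge0}w_nz^n,\qquad w_n=\sum_jb_jc_{j+n}. \tag{4}$$
The $w_n$ are bounded, and $w_0=1$.

The next lemma relates these coefficients to the nonlinear dynamics.

**Lemma 1.** *Let $y_{-1}$ have density $\varrho_s$, and let $y_n=T(y_{n-1})+u_n$ with deterministic inputs $u_n$. Suppose that $U=\max_{k\le n}|u_k|\le(2-s)/2$. Then $y_n\in[1-s-3U,1+U]$, and for $0<\gamma\le1$,*
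$$\Big|\,\mathbf E|y_n|-m_s-\sum_{k=0}^n\psi_{n-k}u_k\Big|\le CU^\gamma\sum_{k=0}^ns^{\gamma(n-k)}|u_k| .$$

*Proof.* The stated interval is invariant under every map $T+u_k$. Let $T_{k,n}=(T+u_n)\circ\dots\circ(T+u_{k+1})$. Switch on the inputs one at a time, beginning with the last. Since $\varrho_s$ is invariant under $T$,
$$\mathbf E|y_n|-m_s=\sum_k\int|T_{k,n}(y)|\,[\varrho_s(y-u_k)-\varrho_s(y)]\,dy=\sum_{k,j}b_j\int_{c_j}^{c_j+u_k}|T_{k,n}(y)|\,dy .$$
In the last integral,
$$|T_{k,n}(y)-c_{j+n-k}|\le C\min(1,s^{n-k}U)\le C(s^{n-k}U)^\gamma .$$
Replacing $T_{k,n}(y)$ by $c_{j+n-k}$ gives the claim. ∎

## 3. Stability of stationary states

### 3.1 The number of unstable modes

By Jensen's formula,
$$L(\delta):=\sum_\lambda(\log|\lambda|-\delta)^+=\langle\log|\chi|\rangle_\delta ,$$
where the sum runs over the unstable eigenvalues.

**Theorem 1.** *There is a set $\mathcal E\subset(1,2)$ of Hausdorff dimension zero with the following property. For each $s\notin\mathcal E$ there is $C(s)$ such that*
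$$\Big|L(\delta)-\tfrac12\log\big(1+\epsilon^2/\delta\big)\Big|\le C(s)$$
*for all $0<|\epsilon|\le\frac12$ and all $\delta>0$.*

The proof rests on the following proposition, which we state in a form that also covers band states.

**Proposition.** *Fix an integer $\nu\ge1$ and $r_0\in(0,1)$. Let $\mathcal F_n$ be sets of functions analytic in $r_0\le|z|<1$. Suppose that for large $n$:*

*(A) every $\varphi\in\mathcal F_n$ satisfies $|\varphi|\le2\sqrt n$;*

*(B) $\mathcal F_n$ splits into $e^{o(n)}$ classes, and two functions in one class differ by at most $\exp(-n^{2/3})$ on the circle $|z|=e^{-1/\sqrt n}$.*

*Then for every $s\in(1,2)$ outside a set of Hausdorff dimension zero there is $C$ such that*
$$\big\langle\log|W_s(z^\nu)-\varphi(z)|\big\rangle_{1/n}\ge\tfrac12\log n-C \tag{5}$$
*for all large $n$ and all $\varphi\in\mathcal F_n$.*

*Proof of Theorem 1.* For every $s$, concavity of the logarithm and Parseval's identity give
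$$L(\delta)\le\tfrac12\log\langle|\chi|^2\rangle_\delta\le\tfrac12\log(1+C\epsilon^2/\delta).$$
For the lower bound, apply the Proposition with $\nu=1$ and with $\mathcal F_n$ the real constants in $[-2\sqrt n,2\sqrt n]$. This gives (5) for $\varphi=1/\epsilon$ when $|1/\epsilon|\le2\sqrt n$. When $|1/\epsilon|>2\sqrt n$, the same bound follows from
$$\langle\log|W_s-1/\epsilon|\rangle_{1/n}\ge\log|1-1/\epsilon| .$$
By (4), $L(1/n)\ge\frac12\log(\epsilon^2n)-C$ for all $n\ge n_0(s)$ and all $\epsilon$. Since $L$ is nonnegative and nonincreasing, the lower bound follows for every $\delta$. ∎

Let $\mathcal N(\delta)$ be the number of eigenvalues with $\log|\lambda|>\delta$.

**Corollary.** *Let $s\notin\mathcal E$. There is $B=B(s)$ such that, for every $\epsilon$,*
$$\frac1{B\delta}\le\mathcal N(\delta)\le\frac B\delta\qquad\text{for }0<\delta\le\frac{\epsilon^2}B .$$
*For fixed $\epsilon$, the arguments of the eigenvalues, weighted by $(\log|\lambda|-\delta)^+$, become uniformly distributed as $\delta\to0$.*

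*Proof.* We have $L(\delta)=\int_\delta^\infty\mathcal N(x)\,dx$. Hence $\frac\delta2\mathcal N(\delta)\le L(\delta/2)-L(\delta)\le C$. If $B\delta\le\epsilon^2$, then
$$B\delta\,\mathcal N(\delta)\ge L(\delta)-L(B\delta)\ge\tfrac12\log(B/2)-2C(s),$$
which is at least $1$ for large $B$.

Now fix $\epsilon$ and consider $\log|\chi|-\frac12\log(1/\delta)$ on the circle $|z|=e^{-\delta}$, as $\delta\to0$. Its positive part has bounded mean, by the bound on $\langle|\chi|^2\rangle_\delta$. Its own mean is bounded by Theorem 1. So its Fourier coefficients are bounded.

Put $x_\lambda=(\log|\lambda|-\delta)^+$, and let $l_k$ be the Taylor coefficients of $\log\chi$ at $0$. For $k\ge1$, the $k$th Fourier coefficient is [16]
$$\tfrac12l_ke^{-k\delta}+\sum_\lambda\Big(\frac{\lambda}{|\lambda|}\Big)^k\,\frac{\sinh kx_\lambda}{k}.$$
The $|\lambda|$ are bounded, and $\sum_\lambda(\log|\lambda|)^2<\infty$ because $\mathcal N(\delta)\le C/\delta$. Therefore $\sum_\lambda(\lambda/|\lambda|)^kx_\lambda=O(1)$ for each $k\geq1$, while $\sum_\lambda x_\lambda\to\infty$. Weyl's criterion completes the proof. ∎

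The set $\mathcal E$ is not empty. If the critical orbit lands on the fixed point, then $W_s$ is a polynomial and there is no unstable eigenvalue for small $|\epsilon|$ [5].

For each fixed $a$, however, the couplings with no unstable eigenvalue form a set of dimension zero. In particular, the $(a,\epsilon)$ plane contains no open stable region. Keeping 50 jumps replaces $\chi$ by a polynomial of degree 50, which need not detect growth rates of order $\epsilon^2$ when $\epsilon$ is small.

The rest of this section proves the Proposition.

### 3.2 Nearby slopes

Fix a slope $s_0$ with $c_j(s_0)\ne0$ for all $j$. Choose numbers
$$1/s_0<q_0<q<1,\qquad q^{1/\nu}<r_1<r_2<1,$$
such that $A_s(z)=\sum_jb_jz^{-\nu j}$ has no zero on $|z|=r_2$ when $s=s_0$. This is possible because $A_{s_0}$ is analytic and not identically zero in $|z|^\nu>1/s_0$.

Each $\eta_j$ is constant near $s_0$. Hence there is an interval $I_0$ around $s_0$ on which $1/s\le q_0$, $Z\ge c$, and $|A_s|\ge c$ on $|z|=r_2$. In the rest of this section, $C$ and $c$ depend only on these choices and on $\nu,r_0$. Primes refer to a second slope $s'$.

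The first estimate below is the familiar transversality of the tent family [17].

**Lemma 2.** *Let $I_0$ be short enough. Suppose that $s,s'\in I_0$ satisfy $\sigma_j=\sigma'_j$ for all $j<t$, and put*
$$G(z)=z^{-\nu t}\big[W_s(z^\nu)-W_{s'}(z^\nu)\big].$$
*Then*
$$|s-s'|\le Cq^t, \tag{6}$$
$$|G(z)|\le\frac{C}{1-|z|}\qquad(r_1\le|z|<1), \tag{7}$$
$$|c_t-c_t'|\le C\max_{|z|=r_2}|G|+C(q/r_2^\nu)^t. \tag{8}$$

*Proof.* We have $\eta_j=\eta_j'$ for $j\le t$. The series $k(x)=\sum\eta_jx^j$ vanishes at $1/s$, and its derivative there is $-sZ$. Its second derivative is bounded on $[0,q_0]$. So $|k(1/s')|\ge c|s-s'|$ if $I_0$ is short. On the other hand, (2) for $s'$ gives $|k(1/s')|\le2\sum_{j>t}q_0^j$. This proves (6).

Put $d_k=c_k-c_k'$. From (2), (3) and (6),
$$\sum_j|b_j-b_j'|\le Cq^t,\qquad |d_k|\le C\min(1,q^{t-k}).$$
Therefore
$$w_k-w_k'=\sum_jb_jd_{j+k}+O(q^t),$$
uniformly in $k$. Since $|b_j|\le Cq_0^j$, we get $|w_k-w'_k|\le C\min(1,q^{t-k})$. Summing over $k$ gives (7).

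Finally, set $d_k=0$ for $k<0$. On $|z|=r_2$,
$$A_s(z)\sum_kd_kz^{\nu k}=\sum_{k\in\mathbb Z}z^{\nu k}\sum_jb_jd_{j+k}.$$
For $k<0$ the inner sum is $O(q^tq_0^{|k|})$. The right side is thus $z^{\nu t}G(z)+O(q^t)$. Dividing by $A_s$ and applying Cauchy's estimate gives (8). ∎

### 3.3 A small family of predictors

Let $K\ge2$ be an integer, and put $p=\lceil n/K\rceil$ and $\zeta_l=e^{2\pi il/n}$. Let $\mathcal Q$ be the set of functions
$$Q(z)=\exp\Big(\frac1n\sum_{l=1}^nm_l\,\frac{\zeta_l+z}{\zeta_l-z}\Big),$$
where the $m_l$ are nonnegative integers with sum $Kn$, at most $p$ of which are nonzero. Then
$$\#\mathcal Q\le\binom np\binom{Kn+p}{p}\le(3K)^{3p}. \tag{9}$$
Every $Q\in\mathcal Q$ satisfies
$$0\le\log|Q(z)|\le\frac{2K}{1-|z|},\qquad\langle\log|Q|\rangle_\delta=K\quad(\delta>0). \tag{10}$$
Thus $Q$ is large on average when $K$ is large, while the entropy $n^{-1}\log\#\mathcal Q$ is small.

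**Lemma 3.** *There is an absolute constant $C_1$ with the following property. Let $g$ be analytic in $r_0\le|z|<1$, with $|g|\le M\sqrt n$ on $|z|=r_0$ and*
$$\langle|g|^2\rangle_{1/n}\le M^2n,\qquad\langle\log|g|\rangle_{1/n}<\tfrac12\log n-C_1K^2 .$$
*If $n$ is large in terms of $K,M,r_0$, then for some $Q\in\mathcal Q$ the Laurent coefficients $e_k$ of $Qg$ satisfy*
$$\sum_k|e_k|^2\exp(-4k/n)\le8(1+M^2)n .$$

*Proof.* Put $\tau=e^{-1/n}$ and $F=g/\sqrt n$. On $|z|=\tau$, the mean of $\log^-|F|=\max(0,-\log|F|)$ exceeds $C_1K^2$. Truncate this function from above to obtain a continuous function $v\ge0$ with mean exactly $C_1K^2$. Let $V$ and $V_+$ be the harmonic extensions of $v$ and $\log^+|F|$ to $|z|<\tau$.

The subharmonic function $\log|F|-V_++V$ is at most $0$ on $|z|=\tau$ and at most $\log M+CK^2$ on $|z|=r_0$. Comparison with a multiple of $\log(\tau/|z|)$ shows that, for large $n$,
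$$|F|\le\exp(1+V_+-V)\qquad\text{on }|z|=\tau^2. \tag{11}$$

Let $J_l$ be the arc of the unit circle of length $2\pi/n$ centered at $\zeta_l$, and let $v_l$ be the mean of $v(\tau\zeta)$ over $\zeta\in J_l$. Then $\sum v_l=C_1K^2n$, so the $p$ largest $v_l$ have sum at least $C_1Kn$.

Let $\Pi(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel. For $|z|=\tau^2$ and $\zeta\in J_l$ we have
$$1-\tau^4\le2(1-\tau^2),\qquad|\zeta_l-z|\ge\frac1{2n},\qquad|\zeta-z/\tau|\le|\zeta_l-z|+\frac{\pi+1}n .$$
Hence $\Pi(z,\zeta_l)\le C_0\Pi(z/\tau,\zeta)$ with an absolute constant $C_0$.

Take $C_1=2C_0$. The integer parts of the $p$ largest numbers $v_l/C_0$ then have sum at least $2Kn-p\ge Kn$. We can therefore choose $Q\in\mathcal Q$ with $m_l\le v_l/C_0$ for all $l$. On $|z|=\tau^2$,
$$\log|Q(z)|=\frac1n\sum_lm_l\Pi(z,\zeta_l)\le V(z).$$
With (11), this gives $|QF|^2\le8\exp(2V_+)$ there. By convexity of the exponential,
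$$\langle\exp(2V_+)\rangle_{2/n}\le\langle1+|F|^2\rangle_{1/n}\le1+M^2 .$$
Parseval's identity completes the proof. ∎

### 3.4 Counting the exceptional slopes

Let $\mathcal X$ be the set of slopes for which the conclusion of the Proposition fails, and fix $d>0$. We will find an open interval $I\subset I_0$ around $s_0$ such that $\dim_H(\mathcal X\cap I)\le d$. This suffices: only countably many $s_0$ were excluded, countably many such intervals cover the rest, and $d$ is arbitrary.

We make our choices in the following order. First take a large integer $R$. Next take $I$ so short that $|c_j|$ is bounded away from zero for $j<R$ and $s\in I$. Then take $K$ large, and finally let $n\to\infty$.

Let $\mathcal X_n$ be the set of $s\in I$ for which some $\varphi\in\mathcal F_n$ violates (5) with $C=C_1K^2$. Each point of $\mathcal X\cap I$ lies in infinitely many $\mathcal X_n$.

For $s\in\mathcal X_n$, choose such a $\varphi$ and put $g=W_s(z^\nu)-\varphi$. By (A) and the boundedness of the $w_k$, Lemma 3 applies with $M$ independent of $s,K,n$. It supplies $Q\in\mathcal Q$ with
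$$\sum_{0\le k\le(\nu+1)n}|e_k|^2\le Cn. \tag{12}$$

Call a time $t\in\{0,\dots,n-1\}$ *marked* if at least one of the following holds:

1. $t<K^4$;
2. $|c_t|<1/K$;
3. $|e_k|>K^3$ for some $k\ge0$ with $|k-\nu t|\le K^4$.

If $|c_t|<1/K$, then $|c_{t+1+j}-c_j|\le2^R/K$ for $j<R$. For large $K$, none of the next $R$ times is therefore of type 2. So there are at most $n/R+1$ times of type 2. By (12), there are at most $Cn/K^2$ times of type 3. For large $K$ and then large $n$, at most $2n/R$ times are marked.

Define the *label* of $s$ to consist of:

* the class of $\varphi$ in (B);
* the function $Q$;
* the set of marked times, together with the signs $\sigma_t$ at those times.

By (9), the number of labels is at most
$$e^{o(n)}\,(3K)^{3\lceil n/K\rceil}\,(eR)^{2n/R}. \tag{13}$$

**Lemma 4.** *For large $K$ and then large $n$, two slopes in $\mathcal X_n$ with the same label have the same signs $\sigma_0,\dots,\sigma_{n-1}$.*

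*Proof.* Suppose that the signs of $s$ and $s'$ first differ at a time $t<n$. This time is unmarked for both slopes. In particular,
$$t\ge K^4,\qquad|c_t-c_t'|\ge1/K. \tag{14}$$
Take $G$ from Lemma 2 and write $QG=\sum_j\beta_jz^j$. We bound $\beta_j$ in three ways.

First, $z^{\nu t}QG=Qg-Qg'+Q(\varphi-\varphi')$. Apply Cauchy's estimate on $|z|=e^{-1/\sqrt n}$. By (B) and (10), the Laurent coefficients of $Q(\varphi-\varphi')$ with index in $[0,(\nu+1)n]$ have modulus at most
$$\exp\big((\nu+1+4K)\sqrt n-n^{2/3}\big)\le1 .$$
Since $t$ is unmarked,
$$|\beta_j|\le2K^3+1\qquad(|j|\le K^4). \tag{15}$$
Next apply Cauchy's estimate on the circles of radii $r_1$ and $1-\frac1{2K}$. By (7) and (10), for all $j$,
$$|\beta_j|\le e^{CK}r_1^{-j}, \tag{16}$$
$$|\beta_j|\le CKe^{4K^2}\Big(1-\frac1{2K}\Big)^{-j}. \tag{17}$$

Now sum the series on the circle of radius $r_3=1-1/K$, where $K$ is so large that $r_3>(1+r_2)/2$. Use (16) for $j<-K^{3/2}$, (15) for $-K^{3/2}\le j\le K^4$, and (17) for $j>K^4$. The three contributions are at most
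$$Ce^{CK}(r_1/r_2)^{K^{3/2}},\qquad CK^7e^{2\sqrt K},\qquad CK^2e^{4K^2-K^3/2}.$$
For large $K$ we conclude that
$$|QG|\le e^{3\sqrt K}\qquad\text{on }|z|=r_3 .$$

Let $\omega$ be the harmonic function in $r_1<|z|<r_3$ that equals $\log|Q|$ on the outer circle and $0$ on the inner circle. By (7) and the maximum principle,
$$\log|G|+\omega\le C+3\sqrt K$$
throughout this annulus. By (10), $\omega$ is nonnegative, and its mean on $|z|=r_2$ is
$$K\,\frac{\log(r_2/r_1)}{\log(r_3/r_1)}\ge cK .$$
Harnack's inequality in the fixed annulus $r_1<|z|<(1+r_2)/2$ gives $\omega\ge cK$ at every point of $|z|=r_2$. Hence (8) yields
$$|c_t-c_t'|\le Ce^{3\sqrt K-cK}+C(q/r_2^\nu)^{K^4}.$$
For large $K$ this contradicts (14). ∎

Choose $R$ and $K$ so large that (13) is at most $q^{-dn/2}$ for large $n$. By Lemma 4 and (6), $\mathcal X_n$ is covered by at most $q^{-dn/2}$ intervals of length $Cq^n$. Since
$$\sum_nq^{-dn/2}(Cq^n)^d<\infty ,$$
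the set of slopes lying in infinitely many $\mathcal X_n$ has zero $d$-dimensional Hausdorff measure. This proves the Proposition. ∎

## 4. Stability of band states

Let $P\ge2$ be a power of two, and suppose that $S=s^P<2$. The first $P$ signs $\eta_l$ are then those of the period-doubling cascade:
$$\Theta(x):=\sum_{l<P}\eta_lx^l=(1-x)(1-x^2)(1-x^4)\cdots(1-x^{P/2}).$$

The states constructed in [5] have the following form. There are $P$ populations, with masses $p_n=p_{n+P}$. The population of mass $p_n$ occupies the central band at time $n$. At the times $n+1+l$, for $0\le l\le P-2$, its band lies strictly on the side $\sigma_l$ of the origin. It is central again at time $n+P$.

As long as this pattern holds, each element of that population satisfies
$$|x_{n+l}|=\eta_ls^l|x_n|+(\text{a linear form in }H_n,\dots,H_{n+l-1})\qquad(0\le l<P), \tag{18}$$
$$\eta_{P-1}x_{n+P}=g_n-S|x_n|,\qquad g_n=\sum_{l<P}\eta_ls^{P-1-l}H_{n+l}. \tag{19}$$
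By a *$P$-band state* we mean any solution of (1) of period $P$ with this pattern, with all $p_n>0$ and $g_n>0$. In such a state $y=\eta_{P-1}x_n/g_n$ has density $\varrho_S$, and the central band is the interval $1-S\le y\le1$. The case $P=2$ gives Morita's period-two states.

Perturb the heights $H_n$ by $u_n$, keeping the masses fixed. Let $\mu_n$ be the mean of $|x|$ over the population that is central at time $n$. After rescaling, (19) is a driven tent map of slope $S$. By Lemma 1, to first order,
$$\delta\mu_n=\sum_{k\ge0}\psi_k\,\delta g_{n-(k+1)P},$$
where the $\psi_k$ belong to the slope $S$. By (1) and (18),
$$u_n=-\kappa\sum_{l<P}p_{n-l}\,\eta_ls^l\,\delta\mu_{n-l}+(\text{a linear form in }u_{n-P+1},\dots,u_{n-1}). \tag{20}$$

Form the vector of the $P$ generating functions $\sum_{n\equiv i\ (\mathrm{mod}\ P)}u_nz^n$. A delay by one step acts on it as $zX$, where $X$ is the cyclic permutation matrix. The characteristic matrix of (20) is therefore
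$$\Delta(z)=\Delta_0(z)+\kappa s^{P-1}\Phi_S(z^P)\,\Theta(szX)\,\mathrm{diag}(p_i)\,\Theta\big((szX)^{-1}\big).$$
Here $\Delta_0$ is a matrix polynomial in $z,s,\kappa$ and the masses, equal to the identity at $z=0$. Since $\Phi_S(z^P)=O(z^P)$, the matrix $\Delta$ is analytic in $|z|<1$ and $\Delta(0)$ is the identity.

The *unstable eigenvalues* of the band state are the reciprocals $\lambda$ of the zeros of $\det\Delta$ in $|z|<1$, counted with multiplicity. The numbers $\lambda^P$ are Floquet multipliers of (20).

**Theorem 2.** *For all $s$ outside a set of Hausdorff dimension zero, every $P$-band state at every coupling $0<|\epsilon|\le\frac12$ satisfies*
$$\sum_\lambda(\log|\lambda|-\delta)^+=\frac P2\log\frac1\delta+O(1)\qquad(\delta\to0).$$
*The error bound may depend on the state. In particular, the number of eigenvalues with $\log|\lambda|>\delta$ is comparable to $1/\delta$.*

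*Proof.* Fix $P$. Substituting $S\Phi_S=1-W_S$ gives
$$\det\Delta(z)=\ell(z)\,\mathcal P\big(z,W_S(z^P)\big).$$
Here $\mathcal P(z,w)$ is monic of degree $P$ in $w$, with coefficients rational in $z$, and
$$\ell(z)=(-\kappa/s)^P\prod_ip_i\prod_{\omega^P=1}\Theta(s\omega z)\,\Theta\big(1/(s\omega z)\big).$$
All zeros of $\Theta$ lie on the unit circle, so $\ell$ vanishes only on $|z|=1/s$.

In a thin annulus just inside the unit circle, the roots of $\mathcal P(z,\cdot)$ are bounded and have no branch points. After the substitution $z=\zeta^{P!}$ they become single-valued analytic functions $\varphi_1(\zeta),\dots,\varphi_P(\zeta)$. The discriminant of the squarefree part of $\mathcal P$ is a nonzero rational function. Hence any two roots that are not identical differ by at least a fixed power of $1-|\zeta|$ in a thinner annulus.

For each integer $J\ge2$, let $\Omega_J$ be the set of parameters $(s,\epsilon,(p_i))$ for which the following hold on $1-1/J\le|\zeta|<1$:

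* $|\ell|\ge1/J$;
* the roots $\varphi_i$ are analytic;
* any two roots that are not identical differ by at least $(1-|\zeta|)^J$.

The parameters of every band state lie in some $\Omega_J$. On $\Omega_J$, the coefficients of $\mathcal P$ are bounded and Lipschitz in the parameters, uniformly on the annulus.

Let $\mathcal F_n$, for every $n$, consist of all roots for all parameters in $\Omega_J$. These roots are uniformly bounded, so (A) holds.

To verify (B), cover $\Omega_J$ by $\exp(O(n^{3/4}))$ cubes of side $\exp(-n^{3/4})$, and choose a reference parameter of $\Omega_J$ in each cube. Let $\varphi$ be a root for another parameter in the same cube. The reference polynomial, evaluated at $\varphi$, is $O(\exp(-n^{3/4}))$. So at each point, $\varphi$ is within $C\exp(-n^{3/4}/P)$ of some reference root.

On $|\zeta|=e^{-1/\sqrt n}$, distinct reference roots are at least $(2\sqrt n)^{-J}$ apart. By continuity, $\varphi$ stays close to the same reference root around the whole circle. Each cube thus needs at most $P$ classes, which proves (B).

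Apply the Proposition to the slope $S$ with $\nu=P\cdot P!$. Together with the upper bound from Parseval's identity, it gives
$$\big\langle\log|W_S(\zeta^\nu)-\varphi_i(\zeta)|\big\rangle_{1/n}=\tfrac12\log n+O(1)\qquad(i=1,\dots,P)$$
for all $S$ outside a set of dimension zero. Sum over $i$ and apply Jensen's formula to $\det\Delta$. This gives the theorem for $\delta=P!/n$, and monotonicity extends it to all small $\delta$. The count of eigenvalues follows as in the Corollary.

The exceptional sets for the countably many pairs $(P,J)$, pulled back by $s\mapsto s^P$, have a union of dimension zero. ∎

## 5. Nonlinear instability

The linearization in the jumps is formal, as Just points out [5]. We now show that its unstable eigenvalues imply instability of the NFPE itself. No slope is excluded here.

**Theorem 3.** *Suppose that the stationary state, or a band state, has an unstable eigenvalue. Then there is $d_0>0$ with the following property. Arbitrarily small translates of one of its densities evolve under (1) into solutions whose mean field, at some time, differs from that of the state by at least $d_0$.*

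*Proof.* We use the standard comparison with the fastest linear mode [18], with Lemma 1 in place of smoothness. The stationary state is the case $P=1$, $\Delta=\chi$.

Start on the given state and add a small number $\alpha>0$ to the height at one time $n_0\in\{0,\dots,P-1\}$. This translates the next density by $\alpha$. Afterwards the solution follows (1).

While the deviations $u_k$ of the heights remain small, Lemma 1 shows that the band pattern persists. It also shows that the linear equations hold up to remainders satisfying
$$|R_n|\le C\Big(\max_{k<n}|u_k|\Big)^\gamma\sum_{k<n}s^{\gamma(n-k)}|u_k|. \tag{21}$$
Let $\Gamma_{nk}$ be the response of the linear equations at time $n$ to a unit input at time $k$. Then
$$u_n=\alpha\Gamma_{nn_0}+\sum_{k\le n}\Gamma_{nk}R_k .$$

The generating functions of $\Gamma$ are, up to powers of $z$, the entries of $\Delta^{-1}$. Let $1/\Lambda<1$ be the smallest modulus of a pole of these entries, and let $j+1$ be the largest order of a pole of that modulus. Put $G_n=(n+1)^j\Lambda^n$. Subtracting principal parts gives
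$$|\Gamma_{nk}|\le C_2G_{n-k}.$$
For a suitable $n_0$ we also have $|\Gamma_{nn_0}|\ge cG_n$ for infinitely many $n$. Otherwise every entry would be $o((1-\Lambda|z|)^{-j-1})$ as $|z|\uparrow1/\Lambda$, contradicting the order of the pole.

Let $n_1$ be such a time. Choose $\gamma\in(0,1]$ with $s^\gamma<\Lambda$, and put $\alpha=d/G_{n_1}$, where $d$ is small and independent of $n_1$. We show by induction that $|u_n|\le2C_2\alpha G_n$ for $n\le n_1$.

If this bound holds before time $n$, then (21) gives $|R_k|\le C(\alpha G_k)^{1+\gamma}$ for $k\le n$. Since $G_k\le\Lambda^{k-n}G_n$,
$$|u_n-\alpha\Gamma_{nn_0}|\le C(\alpha G_n)^{1+\gamma}\sum_{i\ge0}(i+1)^j\Lambda^{-\gamma i}\le C_3(\alpha G_n)^{1+\gamma}.$$
As $\alpha G_n\le d$, the induction closes for small $d$. At the final time,
$$|u_{n_1}|\ge cd-C_3d^{1+\gamma}\ge cd/2 .$$
For $n>n_0$, $u_n$ is $\epsilon$ times the deviation of the mean field. Finally, $\alpha\to0$ as $n_1\to\infty$. ∎

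## 6. Summary

Outside a set of slopes of Hausdorff dimension zero, the stationary state of globally coupled tent maps is unstable at every coupling $0<|\epsilon|\le\frac12$. So is every band state with positive masses. We obtained the asymptotic distribution of the growth rates up to a bounded error, uniformly in the coupling for the stationary state. The instability of that state involves infinitely many modes with uniformly distributed frequencies, rather than a single Hopf pair.

The results concern infinite system size. They do not describe the attractor reached after the instability. Nor do they decide whether a prescribed slope, such as the one for $a=1.5$ and $\epsilon=0.05$ studied in [4], belongs to the exceptional set.
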